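\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,bm,lmodern,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PN}{\mathbb P_N}
\newcommand{\bg}{\bm\gamma}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{An Oracle-Equivalent Estimator and a Specification Test for Grouped Fixed Effects Models in Short Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
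\noindent Inference in grouped fixed effects models has relied on panels long enough for misclassification to be negligible. This paper shows that the required length is set by serial dependence alone. For linear and nonlinear models, static or dynamic, with time-varying group effects and an unknown number of well-separated groups, it replaces group indicators by signed weights that leave no misclassification bias. The resulting estimator takes $N^{1+o(1)}T$ operations. If mixing coefficients decay as $\exp(-ck^{d})$, it is asymptotically equivalent to the estimator that knows the groups when $T/(\log N)^{1/d}\to\infty$, while no estimator has a polynomial rate of convergence when this ratio tends to zero. Under finite dependence, $T$ may diverge arbitrarily slowly. The same device gives a test of the grouping assumption that needs no separation. In static linear models with fixed $T$, the hypothesis of $G$ groups can be tested consistently against $r$ interactive effects if and only if $T\geq 2G+r-1$, and the test attains the minimax detection rate $N^{-1/(4G)}$.
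\end{abstract}

\section{Introduction}

Let $W_{it}$ denote the data on unit $i$ in period $t$, and consider the moment restriction
\begin{equation}\label{eq:model}
\E\left[\psi(W_{it};\beta^0,\alpha^0_{g_it})\mid\xi_i\right]=0,\qquad i=1,\ldots,N,\quad t=1,\ldots,T.
\end{equation}
The score $\psi$ is known, $\beta^0\in\R^K$ is a common parameter, and the $\alpha^0_{gt}$ are unrestricted group-time effects. The latent type $\xi_i$ can have any dimension and determines the membership $g_i\in\{1,\ldots,G\}$. Neither the memberships nor $G$ are known. Only the parameters are grouped: two members of a group may differ in every other feature of their distributions. The leading case is the index model
\begin{equation}\label{eq:index}
\E[y_{it}\mid x_{it},\xi_i]=F(x_{it}'\beta^0+\alpha^0_{g_it}),\qquad \psi=(x_{it}',1)'\{F(x_{it}'\beta+\alpha)-y_{it}\}.
\end{equation}
The identity link gives the grouped fixed effects (GFE) regression of \cite{BM}. Other links give probit, logit and Poisson regressions. The covariates may include lagged outcomes.

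The main argument for GFE is that they permit parametric-rate inference when $T$ is much smaller than $N$. This paper asks how much smaller. The usual method classifies the units and then treats the estimated groups as known. It works when the misclassification rate is negligible next to sampling error, which \cite{BM} ensure by letting $T$ grow as a power of $N$. Their estimator solves a combinatorial problem. \cite{Mugnier} obtains the same guarantee for the linear model in $O(N^3T)$ operations and with $G$ unknown. He asks whether his differencing approach extends to nonlinear models, and whether the grouping assumption can be tested.

Better clustering cannot remove the need for a long panel. Even with independent Gaussian errors and known parameters, each unit is misclassified with probability at least $e^{-CT}$. When $T=o(\log N)$, the best classifier therefore makes $N^{1-o(1)}$ mistakes on average. The method proposed here accepts these mistakes and arranges for them to cancel. It replaces $\ind{g_i=g}$ by a signed weight whose conditional mean is zero for every unit outside group $g$, whatever the distribution of that unit's data. There are two main results.

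The first determines the order of the panel length needed for oracle inference. Call the \emph{memory} of the data the first lag at which the mixing coefficient falls below $N^{-6}$. Theorem~\ref{thm:oracle} shows that a three-step estimator, computed in $N^{1+o(1)}T$ operations, finds $G$ and is asymptotically equivalent to the estimator that uses the true groups as soon as $T$ is large relative to the memory. For coefficients $\exp(-ck^{d_1})$, the decay assumed by \cite{BM} and \cite{Mugnier}, this means $T/(\log N)^{1/d_1}\to\infty$. Theorem~\ref{thm:lower} shows that if the ratio tends to zero, no estimator of the slope converges at a polynomial rate. Under finite dependence any divergent $T$ will do, and the estimator remains $\sqrt N$-consistent and asymptotically normal when $T$ is fixed.

The second result is a test of the hypothesis that there are at most $G$ groups, for static index models with fixed $T$. Its level does not depend on group separation, group sizes or error distributions. Theorem~\ref{thm:test} shows that it detects $r$-factor alternatives at distance of order $N^{-1/(4G)}$ from the null when $T\geq2G+r-1$. Here $r$ is arbitrary in the linear model and $r=1$ for general links. No test has a better rate, and with one period fewer some alternatives are observationally equivalent to the null.

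\paragraph{Related Literature.}
Oracle results for latent groups include \cite{HM}, \cite{SSP}, \cite{LSZZ} and \cite{CM}. Nonlinear models with time-varying group effects are studied by \cite{AB} and \cite{MugnierNL}, through non-convex optimization. \cite{DO} allow for some misclassified units, and \cite{Langevin} obtains a consistent classifier from many covariates. All of these arguments require classification errors to be negligible. \cite{AWZ} dispense with separation in the static linear model, at the rate $1/\min(N,T)$.

For fixed $T$, the linear slope can be estimated by interactive-effects methods \citep{ALS,Higgins}. Finite mixture methods \citep{KS,AMR,BJR} recover more, but they require the members of a group to share a distribution, so that the observable law has low rank. Model~\eqref{eq:model} implies no such rank restriction, and the arguments below rely on signs. The count of $2G-1$ periods that appears in them is classical for mixtures \citep{Teicher,VS,TMM}.

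Several ingredients are borrowed. Multiplying residuals to eliminate a discrete label underlies moment methods for mixtures \citep{Lindsay} and subspace clustering \citep{VMS}. Moment conditions that are free of individual effects are the aim of functional differencing \citep{Bonhomme}. Neyman orthogonality is a standard protection against estimated nuisance parameters \citep{CCD,BJNW}. The inner product over periods in~\eqref{eq:A} is the capital process used for testing by betting \citep{WSR}. Their combination into orthogonal weights that converge to the group indicators is, as far as I know, new.

Existing procedures for the number of groups use large $T$ \citep{LS} or the rank of a finite mixture \citep{KM}. \cite{HLMV} compare grouped and two-way effects by a Vuong test. The lower bound in Theorem~\ref{thm:test} uses moment matching, as in \cite{HK} and \cite{WY}.

\medskip
Section~\ref{sec:est} builds the estimator and Section~\ref{sec:theory} gives its properties. Section~\ref{sec:test} treats the test, and Section~\ref{sec:conc} lists open problems. The Appendix contains the proofs.

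\paragraph{Notation.}
Write $\gamma\equiv(\beta',\alpha')'\in\Gamma\equiv\mathcal B\times\mathcal A\subset\R^d$ and $\gamma^0_{gt}\equiv(\beta^{0\prime},\alpha_{gt}^{0\prime})'$. The vector $\psi_{it}(\gamma)\equiv\psi(W_{it};\gamma)$ lies in $\R^d$, and superscripts $\beta$ and $\alpha$ select blocks of vectors and matrices. A bold $\bg=(\gamma_{gt})$ is an array with entries in $\Gamma$, each with its own copy of $\beta$. Let $\E_i\equiv\E[\,\cdot\mid\xi_i]$ and $\PN f\equiv N^{-1}\sum_if_i$. The Euclidean norm is $|\cdot|$ and the $L^p$ norm is $\norm{\cdot}_p$. Limits are taken as $N\to\infty$, with $G$ and $d$ fixed. Positive constants $c$, $C$ and $C_p$ do not depend on $N$, $T$ or $t$, and may change from line to line.

\section{Three-step estimation}\label{sec:est}

The estimator has two inputs. One is a lag $q\geq1$ at which serial dependence is negligible, with $q=1$ under serial independence. The other is a small set $S$ of $n$ \emph{anchor} periods, any two of which are at least $q$ apart.

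\subsection{Differencing out the groups}

To see the idea, take $y_{it}=\alpha^0_{g_it}+v_{it}$ with two groups and serially independent errors. For $s\neq t$,
\[
\E\left[(y_{is}-\alpha^0_{2s})(y_{it}-\alpha^0_{1t})\right]=0,
\]
because each unit makes one of the two independent factors have mean zero. With $G$ groups, take one score for each group, in $G$ different periods. The mean of the product stays zero after multiplication by any function of the remaining periods.

This suggests a criterion. Let $\eta\equiv\exp(-\sqrt{\log N})$ and let $\Gamma_N\subset\Gamma$ be an $\eta$-net with $O(\eta^{-d})$ points. For $k$ candidate paths $\bg=(\gamma_{js})_{j\leq k,s\in S}$ with entries in $\Gamma_N$, define
\begin{equation}\label{eq:Q}
\widehat Q(\bg)\equiv\max\Big|\PN\prod_{j=1}^k\psi_{is_j}^{l(s_j)}(\gamma_{js_j})\prod_{s\in S'}\psi^{l(s)}_{is}(u_s)\Big|.
\end{equation}
The maximum is over distinct $s_1,\ldots,s_k\in S$, subsets $S'$ of the remaining anchors, points $u_s\in\Gamma_N$, and coordinates $l(s)\in\{1,\ldots,d\}$ of the score. The second product can silence all true groups but one. This prevents a wrong candidate from fitting through cancellation across groups.

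\subsection{Signed weights}

For groups $g\neq h$, let
\[
Z^{gh}_{is}(\bg)\equiv(\gamma_{hs}-\gamma_{gs})'\psi_{is}(\gamma_{hs}).
\]
At $\bg^0$, this variable has conditional mean zero in group $h$. Under the monotonicity assumed below, its conditional mean in group $g$ is positive whenever the two groups differ in period $s$.

The weight used in period $t$ must avoid the periods near $t$. Let $S_t\equiv\{s\in S:|s-t|\geq q\}$. The \emph{basic weight} is
\begin{equation}\label{eq:basic}
w^{\rm b}_{igt}(\bg)\equiv\operatorname*{average}_{(s_h,s_h')_{h\neq g}}\ \prod_{h\neq g}Z^{gh}_{is_h}(\bg)Z^{gh}_{is_h'}(\bg),
\end{equation}
where the average is over all lists of $2G-2$ distinct elements of $S_t$. Each rival group is eliminated twice. One factor would make the conditional mean of the weight vanish in that group. The second makes its derivative vanish too, so estimating the weights has no first-order effect.

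Basic weights are valid but noisy. To reduce the noise, split the anchors into $2G$ blocks $B_{hj}$, for $h\leq G$ and $j\leq2$, of size $m\equiv\lfloor n/(2G)\rfloor$, ignoring any remainder. Set
\begin{equation}\label{eq:A}
A_{igt}(\bg)\equiv\prod_{h\neq g}\prod_{j=1}^2\Big[1-\prod_{s\in B_{hj}\cap S_t}\big\{1-m^{-1/2}Z^{gh}_{is}(\bg)\big\}\Big].
\end{equation}
In group $h$, the two brackets indexed by $h$ have mean zero. In group $g$, every inner product tends to zero, so $A_{igt}$ tends to one. No unit-specific scale has to be estimated.

It remains to control the variance outside group $g$. Let $U_t$ be the set of periods at distance at least $q$ from $S\cup\{t\}$. Fix a smooth $\chi:\R\to[0,1]$ equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$, and define
\[
D^{gh}_{it}(\bg)\equiv\frac1T\sum_{s\in U_t}Z^{hg}_{is}(\bg),\qquad I_{igt}(\bg)\equiv\prod_{h\neq g}\chi\big(D^{gh}_{it}(\bg)\log T\big).
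\]
The \emph{refined weight} is $w^{\rm r}_{igt}\equiv I_{igt}A_{igt}$. The factor $I_{igt}$ is an ordinary smoothed classifier, and $A_{igt}$ turns its mistakes into mean-zero noise.

\subsection{The estimator}

For a family of weights $w$, write
\[
\widehat\Psi_{gt}(\bg)\equiv\PN\,w_{igt}(\bg)\psi_{it}(\gamma_{gt}),\qquad\widehat H_{gt}(\bg)\equiv\PN\,w_{igt}(\bg)\nabla\psi_{it}(\gamma_{gt}).
\]
\begin{enumerate}
\item {\scshape Search}:
\begin{enumerate}[label=(\alph*)]
\item Let $\widehat G$ be the smallest $k$ such that $\min\widehat Q\leq\sqrt\eta$, and let $\check\bg$ be a minimizer. From now on, use $\widehat G$ in place of $G$.
\item For every $g$ and $t$, initialize $\gamma_{gt}$ at a minimizer of $|\PN\,w^{\rm b}_{igt}(\check\bg)\psi_{it}(u)|$ over $u\in\Gamma_N$.
\end{enumerate}
\item {\scshape Newton Iterations}: With the basic weights, apply the simultaneous update $\gamma_{gt}\leftarrow\gamma_{gt}-\widehat H_{gt}(\bg)^{-1}\widehat\Psi_{gt}(\bg)$ a total of $\lceil\log N\rceil$ times. Call the result $\widetilde\bg$.
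\item {\scshape Pooling}: With the refined weights, let $\ell_{gt}(\gamma)\equiv\widehat\Psi_{gt}(\widetilde\bg)+\widehat H_{gt}(\widetilde\bg)(\gamma-\widetilde\gamma_{gt})$. Define $\widehat\beta$ and $(\widehat\alpha_{gt})$ by the linear equations
\begin{equation}\label{eq:pool}
\sum_{g,t}\ell^\beta_{gt}(\widehat\beta,\widehat\alpha_{gt})=0,\qquad\ell^\alpha_{gt}(\widehat\beta,\widehat\alpha_{gt})=0\quad\text{for all }g,t.
\end{equation}
\end{enumerate}
If some operation is undefined, the output is arbitrary. The probability of this event tends to zero.

\medskip
\noindent{\scshape Remark 1 (Computation):} Only Step 1(a) searches over several groups jointly, and it uses only the anchors. Its cost is nearly linear in $N$ but exponential in $G$. In the proofs, its sole function is to supply $G$ and a consistent starting value on $S$.

\medskip
\noindent{\scshape Remark 2 (Choice of Lag):} Any $q=o(T)$ that is at least as large as the memory is valid. If $T$ grows as a power of $N$, then $q=\lceil\sqrt T\rceil$ works without knowledge of the mixing rate.

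\section{Large-sample properties}\label{sec:theory}

The vectors $(\xi_i,W_{i1},\ldots,W_{iT})$ are i.i.d.\ across $i$, with a law that satisfies~\eqref{eq:model} and may change with $N$. The parameters $\gamma^0_{gt}$ are nonrandom. Statements about groups hold after a suitable permutation of labels.

\subsection{Oracle equivalence}

Let $M_{it}$ be one plus the supremum over $\Gamma$ of the norms of $\psi_{it}$ and its first two derivatives. Let $R_{it}(\gamma)\equiv(\gamma-\gamma^0_{g_it})'\E_i\psi_{it}(\gamma)$. The conditions below hold almost surely, for some constants $c,d_1,d_2,\kappa>0$.

\begin{hyp}\label{as:reg}~
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is compact and convex, and it contains the ball of radius $c$ around each $\gamma^0_{gt}$.
\item $\psi$ is twice continuously differentiable in $\gamma$, and $\Pr(M_{it}>z\mid\xi_i)\leq\exp(1-cz^{d_2})$ for all $z>0$.
\item Given $\xi_i$, the process $(W_{it})_t$ is absolutely regular. Its coefficients are bounded by a nonincreasing sequence $\tau(k)\leq\exp(-ck^{d_1})$.\footnote{The coefficient at lag $k$ is the maximum over $t$ of the total variation distance between the joint law of $(W_{is})_{s\leq t}$ and $(W_{is})_{s\geq t+k}$ and the product of their laws.}
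\end{enumerate}
\end{hyp}

\begin{hyp}\label{as:id}~
\begin{enumerate}[label=(\alph*)]
\item $R_{it}(\gamma)\geq0$ on $\Gamma$, and $R_{it}(\beta^0,\alpha)\geq c|\alpha-\alpha^0_{g_it}|^2$ on $\mathcal A$.
\item For all $g$, all $k\leq G$, all distinct periods $t_1,\ldots,t_k$ and all $\gamma_1,\ldots,\gamma_k\in\Gamma$,
\[
\E\Big[\ind{g_i=g}\prod_{j=1}^kR_{it_j}(\gamma_j)\Big]\geq c\prod_{j=1}^k|\gamma_j-\gamma^0_{gt_j}|^2.
\]
\end{enumerate}
\end{hyp}

\begin{hyp}\label{as:long}~
\begin{enumerate}[label=(\alph*)]
\item $T^{-1}\sum_t|\alpha^0_{gt}-\alpha^0_{ht}|^2\geq c$ for all $g\neq h$.
\item $\tau(q)\leq N^{-6}$, $T/q\to\infty$, and $T\leq N^{1-\kappa}$.
\item The anchors are $n$ independent uniform draws from $\{1,\ldots,T\}$, independent of the data, and the blocks follow the order of the draws. Moreover $n\to\infty$, $n^3\leq\log T$, and $n^2q/T\to0$.
\end{enumerate}
\end{hyp}

Assumption~\ref{as:id}(a) is a monotonicity condition of the kind satisfied by gradients of convex losses. Assumption~\ref{as:id}(b) excludes collinear covariates and vanishing groups. In Model~\eqref{eq:index}, suppose that $F'\geq c$ on the range of the index. This is true for the identity link, and for the other links mentioned above when covariates are bounded. Then
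\[
R_{it}(\gamma)\geq c\,\E_i\big[\{x_{it}'(\beta-\beta^0)+\alpha-\alpha^0_{g_it}\}^2\big],
\]
which gives (a). Part (b) follows if $\Pr(g_i=g)\geq c$ and ${\rm Var}(x_{it}\mid\xi_i)\geq cI$, a condition that allows lagged outcomes and feedback. Bounded, strictly exogenous covariates can instead be made part of $\xi_i$, so that Assumption~\ref{as:reg}(c) does not restrict their persistence. Part (b) then follows by iterated expectations from $\Pr(g_i=g)\geq c$ and ${\rm Var}(x_{it}\mid g_i,x_{i1},\ldots,x_{i,t-1})\geq cI$.

Assumption~\ref{as:long}(a) is the usual separation condition. A sequence $n$ satisfying (c) exists whenever (b) holds. The upper bound on $T$ makes the incidental parameter bias from the $GT$ effects negligible, as a nonlinear oracle also requires. The assumptions are not nested with those of \cite{Mugnier}, who uses strong mixing, needs no upper bound on $T$, and allows very small groups in his classification result.

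For a $d\times d$ matrix $H$, let
\[
L(H)\equiv\big[I_K,\,-H^{\beta\alpha}(H^{\alpha\alpha})^{-1}\big],\qquad J(H)\equiv H^{\beta\beta}-H^{\beta\alpha}(H^{\alpha\alpha})^{-1}H^{\alpha\beta}.
\]
Define $H^\circ_{gt}\equiv\E[\ind{g_i=g}\nabla\psi_{it}(\gamma^0_{gt})]$ and
\begin{equation}\label{eq:phi}
\phi_i^\circ\equiv-\Big(\frac1T\sum_{g,t}J(H^\circ_{gt})\Big)^{-1}\frac1{\sqrt T}\sum_{g,t}L(H^\circ_{gt})\ind{g_i=g}\psi_{it}(\gamma^0_{gt}).
\end{equation}
An \emph{oracle estimator} is any point of $\mathcal B\times\mathcal A^{GT}$ that solves~\eqref{eq:pool} when $\ell_{gt}(\gamma)$ is replaced by $\PN\ind{g_i=g}\psi_{it}(\gamma)$. In the linear model, this is least squares with the true group-time dummies.

\begin{thm}[Oracle Equivalence]\label{thm:oracle}
Suppose that Assumptions~\ref{as:reg}--\ref{as:long} hold.
\begin{enumerate}[label=(\alph*)]
\item With probability tending to one, $\widehat G=G$ and the estimator uses $N^{1+o(1)}T$ arithmetic operations and evaluations of $\psi$, $\nabla\psi$ and $\chi$.
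\item For each $g$ and any sequence of periods $t\leq T$,
\begin{align*}
\sqrt{NT}(\widehat\beta-\beta^0)&=\sqrt N\,\PN\phi^\circ_i+o_p(1),\\
\sqrt N(\widehat\alpha_{gt}-\alpha^0_{gt})&=-(H_{gt}^{\circ\,\alpha\alpha})^{-1}\sqrt N\,\PN\ind{g_i=g}\psi^\alpha_{it}(\gamma^0_{gt})+o_p(1).
\end{align*}
Every oracle estimator has the same expansions.
\item If also $N/T^\nu\to0$ for some $\nu>0$, then with probability tending to one $I_{ig1}(\widetilde\bg)=\ind{g_i=g}$ for all $i$ and $g$.
\end{enumerate}
\end{thm}

Part (c) extends polynomial-time recovery of the groups to nonlinear models, in the usual regime. Part (b) does not depend on recovery. With $m$-dependent data, for any fixed order of dependence, it holds for instance when $T$ is of order $\log\log N$.

Standard errors are the usual ones, clustered by unit. Let $\widehat\phi_i$ be~\eqref{eq:phi} with $H^\circ_{gt}$, $\ind{g_i=g}$ and $\gamma^0_{gt}$ replaced by the Step 3 quantities $\widehat H_{gt}(\widetilde\bg)$, $w_{igt}(\widetilde\bg)$ and $\widetilde\gamma_{gt}$.

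\begin{cor}[Asymptotic Distribution]\label{cor:AN}
Under Assumptions~\ref{as:reg}--\ref{as:long}, if ${\rm Var}(\phi_i^\circ)\geq cI_K$, then
\[
(\PN\widehat\phi_i\widehat\phi_i')^{-1/2}\sqrt{NT}(\widehat\beta-\beta^0)\overset{d}{\to}\mathcal N(0,I_K).
\]
\end{cor}

\subsection{How short can the panel be?}

The next result shows that the dependence on memory cannot be avoided.

\begin{thm}[Lower Bound]\label{thm:lower}
Let $\tau$ be any sequence as in Assumption~\ref{as:reg}(c). For every $T$, there are two linear models with $G=2$ and $K=1$ that generate the same law of the data and have slopes at least $\tau(T)/12$ apart. Both satisfy Assumptions~\ref{as:reg}, \ref{as:id} and \ref{as:long}(a) with this $\tau$, and with all other constants absolute.
\end{thm}

Hence, in one of the two models, any estimator errs by at least $\tau(T)/24$ with probability at least one half. For $\tau(k)=\exp(-ck^{d_1})$, the two theorems give the following frontier:
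\[
\frac{T}{(\log N)^{1/d_1}}\to
\begin{cases}
\infty:&\text{oracle inference is possible (provided }T\leq N^{1-\kappa}),\\
0:&\text{the worst-case error of any estimator is at least }N^{-o(1)}.
\end{cases}
\]
The tail exponent $d_2$, which affects the misclassification rate of least squares clustering, plays no role.

\subsection{A fixed number of periods}

Under finite dependence the lower bound vanishes, and the proof of Theorem~\ref{thm:oracle} also covers bounded $T$. Only oracle efficiency is lost.

\begin{prop}[Fixed $T$]\label{prop:fixed}
Let $T$, $q$, $S$ and the law of the data be fixed, with $\tau(q)=0$, and let Assumptions~\ref{as:reg} and \ref{as:id} hold. Suppose that any two groups have different effects in at least $2G-1$ anchor periods if $q=1$, or $2G$ if $q>1$. Use the basic weights in Step 3. Then $\Pr(\widehat G=G)\to1$, and the vector that stacks $\sqrt N(\widehat\beta-\beta^0)$ and all $\sqrt N(\widehat\alpha_{gt}-\alpha_{gt}^0)$ has a centered normal limit. The unit-clustered sandwich formula that treats the weights as known is consistent for its variance.
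\end{prop}

\section{Testing the grouping assumption}\label{sec:test}

\subsection{Hypotheses}

Assumptions~\ref{as:reg}--\ref{as:long} are not used in this section. Fix $T$, $G$, $r$, a continuously differentiable link $F$ with $F'>0$, and compact neighborhoods of zero $\mathcal B\subset\R^K$ and $\mathcal A\subset\R$. Units are i.i.d., and $\xi_i$ includes $X_i\equiv(x_{i1}',\ldots,x_{iT}')'$. Given $\xi_i$, the outcomes are independent over time, with
\[
\E_iy_{it}=F(x_{it}'\beta^0+a_{it}),\qquad\E_iy_{it}^2\leq\bar M,\qquad|x_{it}|\leq\bar M.
\]
Here $\beta^0\in\mathcal B$, and $a_{it}\in\mathcal A$ is a function of $\xi_i$. Nothing else is assumed about the errors. The null class $\mathcal P_0$ consists of the laws under which the path $(a_{i1},\ldots,a_{iT})$ takes at most $G$ values.

For $b\in\mathcal B$ and $\bm\alpha\in\mathcal A^{GT}$, let $v_{igt}\equiv x_{it}'(\beta^0-b)+a_{it}-\alpha_{gt}$ be the error in the index when unit $i$ is assigned path $g$. Let $\Delta_{ig}$ be the $G$th largest of $|v_{ig1}|,\ldots,|v_{igT}|$. The distance of a law $P$ from the null is
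\[
\rho(P)\equiv\min_{b,\bm\alpha}\Big(\E\min_{g\leq G}\Delta_{ig}^2\Big)^{1/2}.
\]
This is a population $k$-means criterion that disregards each unit's $G-1$ worst periods. The trimming reflects the fact that heterogeneity confined to a few periods can pass for noise.

The alternative class $\mathcal P_1(\rho)$ consists of the laws with $\rho(P)\geq\rho$ and interactive effects
\[
a_{it}=\mu_t+\lambda_i'f_t,\qquad|\mu_t|\leq\bar M,\qquad|f_t|\leq\bar M.
\]
The $\mu_t\in\R$ and $f_t\in\R^r$ are nonrandom. The factors are in general position: the vectors $f_t$ of any $r$ distinct periods form a matrix whose smallest singular value is at least $1/\bar M$. The loadings may depend on the covariates in any way. If $\lambda_i$ has a density given $X_i$, then no $v_{igt}$ has an atom at zero, and $\rho(P)>0$ by continuity and compactness.

\subsection{The test and its optimality}

Suppose that $T\geq2G$. Let $\mathcal F(b,\bm\alpha)$ be the class of functions
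\begin{equation}\label{eq:f}
\prod_{g=1}^G\big\{y_{it_g}-F(x_{it_g}'b+\alpha_{gt_g})\big\}\big\{y_{is_g}-F\big((1,X_i')\pi_g\big)\big\},
\end{equation}
where $t_1,s_1,\ldots,t_G,s_G$ are distinct periods and each $\pi_g$ lies in a fixed ball around zero. The radius of the ball is a sufficiently large constant, determined by the bounds above. Let $\mathcal F$ be the union of these classes. The statistic is
\[
\mathcal T_N\equiv\min_{b,\bm\alpha}\ \sup_{f\in\mathcal F(b,\bm\alpha)}\sqrt N\,|\PN f|.
\]
For a level $\delta\in(0,1)$, let $\widehat c_\delta$ be the $1-\delta$ quantile, given the data, of
\[
\sup_{f\in\mathcal F}\Big|N^{-1/2}\sum_i\epsilon_i(f_i-\PN f)\Big|,
\]
where the $\epsilon_i$ are independent random signs.

\begin{thm}[Test of Grouping]\label{thm:test}
Suppose that $r=1$ or that $F$ is the identity, and let $\bar M$ be sufficiently large. There are constants $C_0,C,\rho_0>0$, independent of $N$, $\delta$ and $\rho$, with the following properties.
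\begin{enumerate}[label=(\alph*)]
\item Let $T\geq2G$ and $P\in\mathcal P_0$. Then $P(\mathcal T_N>C_0/\delta)\leq\delta$ for every $N$, and $\limsup_NP(\mathcal T_N>\widehat c_\delta)\leq\delta$.
\item Let $T\geq2G+r-1$. With either critical value, the power against every $P\in\mathcal P_1(\rho)$ is at least $1-C/(\delta\sqrt N\rho^{2G})$.
\item Let $T\geq2G+r-1$ and $0<\rho\leq\rho_0$. Any test of level $\delta$ on $\mathcal P_0$ has power at most $\delta+C\sqrt N\rho^{2G}$ against some $P\in\mathcal P_1(\rho)$.
\item Let $T=2G+r-2$. Then some $P\in\mathcal P_1(\rho_0)$ generates the same law of the data as a member of $\mathcal P_0$.
\end{enumerate}
\end{thm}

Parts (b) and (c) give the minimax detection rate $N^{-1/(4G)}$. Parts (b) and (d) give the exact number of periods needed for consistency against all the alternatives. With seven periods, for example, a static linear model with three groups can be tested against one or two factors. With four groups, some one-factor alternatives cannot be detected at any sample size.

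\section{Conclusion}\label{sec:conc}

Units need not be classified accurately for GFE inference to be as precise as if the groups were known. Once classification errors are given mean zero, the panel has only to be long relative to the memory of the data. The products of scores that achieve this also express the testable content of the grouping assumption.

Some problems are left unresolved. Theorems~\ref{thm:oracle} and \ref{thm:lower} do not locate the constant in the regime $T\asymp(\log N)^{1/d_1}$. The estimator requires separated groups, and the test does not cover dynamic models. Finally, the paper contains no simulations. The tuning sequences were chosen to keep the proofs short, and the constants deteriorate quickly with $G$, so good finite-sample choices remain to be found.

\appendix
\section{Proofs of the results}

Sections~\ref{app:prelim}--\ref{app:main} treat two cases together: the \emph{long} case of Assumption~\ref{as:long} and the \emph{short} case of Proposition~\ref{prop:fixed}. Throughout them, $N$ is large, $p\geq2$ is arbitrary, and ``w.p.a.1'' means with probability tending to one.

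\subsection{Preliminaries}\label{app:prelim}

Say that period $s$ \emph{separates} $g$ and $h$ if $|\gamma^0_{gs}-\gamma^0_{hs}|\geq c_0$, for a small constant $c_0>0$. In the long case, Assumption~\ref{as:long}(a) and the boundedness of $\Gamma$ allow $c_0$ to be chosen so that each pair is separated by at least $2c_0T$ periods. By Hoeffding's inequality, w.p.a.1 each block contains at least $c_0m$ separating periods for each pair. The probability that two anchors are less than $q$ apart is at most $n^2q/T\to0$. I condition on a draw of $S$ with both good properties. All bounds are uniform over such draws.

The set $S_t$ omits at most two anchors, and at most one if $q=1$. So in both cases,
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{each pair of groups is separated by at least $2G-1$ anchors,}\\
\text{and by at least $\max(2G-2,cn)$ elements of each $S_t$.}
\end{gathered}
\end{equation}

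Assumption~\ref{as:reg}(b) gives $(\E_iM_{it}^p)^{1/p}\leq Cp^{1/d_2}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\Big(\E_i\prod_{s\in S}(CM_{is})^p\Big)^{1/p}\leq(Cnp)^{Cn},
\end{equation}
whatever the dependence across periods. Next, let $\zeta_{is}$ be functions of $W_{is}$ with $|\zeta_{is}|\leq CM_{is}$. These have bounded moments of all orders and mixing coefficients that decay faster than any power. Rosenthal's inequality for mixing sequences \citep[Section 1.4]{Doukhan} therefore gives, for any set $U$ of periods,
\begin{equation}\label{eq:rosenthal}
\E_i\Big|\sum_{s\in U}(\zeta_{is}-\E_i\zeta_{is})\Big|^p\leq C_p|U|^{p/2}.
\end{equation}

\begin{lem}[Decoupling]\label{lem:dec}
Take sets of periods, not necessarily intervals, at mutual distance at least $q$. Let $\E^*$ refer to the law under which, given $\xi_i$, the data on these sets are independent and have their true marginal laws. For any function $f$ of $\xi_i$ and these data,
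\[
|\E f-\E^*f|\leq2N^{-5/2}(\E f^2+\E^*f^2)^{1/2}.
\]
\end{lem}

\pf{Proof of Lemma~\ref{lem:dec}}
Order the periods in the union, and cut whenever two consecutive ones belong to different sets. This gives at most $T$ runs, with gaps of at least $q$. Condition on $\xi_i$ and detach the runs one at a time. Their joint law is then seen to be within $T\tau(q)$, in total variation, of the product of their laws. The same argument within each set shows that the starred law is also within $T\tau(q)$ of this product. The difference between the true and starred laws thus has total mass at most $4T\tau(q)\leq4N^{-5}$. The Cauchy--Schwarz inequality gives the claim.
\eop

Unless stated otherwise, a star refers to the sets $\{t\}$, $U_t$, and $\{s\}$ for $s\in S_t$. Taking $t\in S$ makes all the anchors conditionally independent. By Lemma~\ref{lem:dec} and the Marcinkiewicz--Zygmund inequality,
\begin{equation}\label{eq:MZ}
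\norm{\PN f-\E^*f}_p\leq C_pN^{-1/2}(\norm f_p+\norm f_p^*).
\end{equation}

\subsection{The search}

Let $Q^*$ be~\eqref{eq:Q} with $\E^*$ in place of $\PN$. For $G$ candidate paths, let $e_S(\bg)$ be the minimum over relabelings of $\max_{g,s\in S}|\gamma_{gs}-\gamma^0_{gs}|$.

\begin{lem}\label{lem:search}
If $k<G$, then $Q^*(\bg)\geq c-C\eta$. If $k=G$, then $Q^*(\bg)\geq c\,e_S(\bg)-C\eta$. Moreover, w.p.a.1, $\widehat G=G$ and $e_S(\check\bg)\leq C\sqrt\eta$.
\end{lem}

\pf{Proof of Lemma~\ref{lem:search}}
1. \emph{Choice of a group and of periods.} Say that candidate $j$ is \emph{near} group $g$ if $|\gamma_{js}-\gamma^0_{gs}|\geq c_0/2$ for at most $G-1$ anchors. By~\eqref{eq:sep}, no candidate is near two groups. There are two cases.

Suppose first that some group $g$ has no near candidate, as must happen when $k<G$. Every candidate then has at least $G$ anchors at which it is at least $c_0/2$ away from group $g$. Choose distinct $s_1,\ldots,s_k$, one at a time, with $|\gamma_{js_j}-\gamma^0_{gs_j}|\geq c_0/2$.

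Otherwise $k=G$, and after relabeling candidate $j$ is near group $j$ only. Let $(g,s_g)$ maximize $|\gamma_{gs}-\gamma^0_{gs}|$. The maximum is at least $e_S(\bg)$, which may be assumed positive. The other $G-1$ candidates are not near $g$, so further distinct anchors $s_j$ can be chosen for them as before.

In both cases, choose for each $h\neq g$ a further distinct anchor $s_h'$ that separates $g$ and $h$. This is possible by~\eqref{eq:sep}, because at most $2G-2$ anchors are in use before the last choice.

\smallskip
2. \emph{A moment with a known sign.} Let $u_j$ be the unit vector in the direction of $\gamma_{js_j}-\gamma^0_{gs_j}$, and set
\[
f_i\equiv\prod_{j=1}^ku_j'\psi_{is_j}(\gamma_{js_j})\prod_{h\neq g}Z^{gh}_{is_h'}(\bg^0).
\]
If $g_i\neq g$, one factor has conditional mean zero, so $\E_i^*f_i=0$. If $g_i=g$, Assumption~\ref{as:id}(a) gives
\[
\E_i^*f_i\geq c\prod_j\frac{R_{is_j}(\gamma_{js_j})}{|\gamma_{js_j}-\gamma^0_{gs_j}|}.
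\]
By Assumption~\ref{as:id}(b), $\E^*f_i\geq c\prod_j|\gamma_{js_j}-\gamma^0_{gs_j}|$. This is at least $c$ in the first case and at least $c\,e_S(\bg)$ in the second. Rounding the arguments $\gamma^0_{hs_h'}$ of the scores to $\Gamma_N$ changes $\E^*f_i$ by at most $C\eta$. After rounding, $f_i$ is a combination, with bounded coefficients, of at most $d^{2G-1}$ of the products in~\eqref{eq:Q}. Since $e_S$ is bounded, both lower bounds follow.

\smallskip
3. \emph{Sampling error.} For $k\leq G$, the number of products that occur in Step 1(a), over all candidates, is $\exp\{O(n\sqrt{\log N})\}=N^{o(1)}$. Each has $L^2$ norm $N^{o(1)}$ under both laws, by~\eqref{eq:holder}. Thus~\eqref{eq:MZ} and a union bound give $\max|\widehat Q-Q^*|\leq N^{-1/3}$ w.p.a.1.

At a grid array nearest to $\bg^0$, each unit makes one factor of each product have conditional mean $O(\eta)$. The other factors have bounded conditional means. So $Q^*\leq C^n\eta=o(\sqrt\eta)$ there. Together with the lower bounds, this proves the last claim.
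\eop

\subsection{Orthogonal weights}

Call a family $w_{igt}(\bg)$ \emph{orthogonal at scale} $\Lambda$, where $1\leq\Lambda\leq N^{o(1)}$, if the following conditions hold for all $g$ and $t$.
\begin{enumerate}[label=(O\arabic*)]
\item The weight depends only on $\xi_i$ and the data in $S_t\cup U_t$. It is twice continuously differentiable in $\bg$. Under both the true and the starred law,
\[
\sum_{|\nu|\leq2}\big\Vert\sup_{\bg}|\partial^\nu w_{igt}(\bg)|\big\Vert_p\leq C_p\Lambda,
\]
where the sum is over all partial derivatives of order at most two.
\item If $g_i\neq g$, then $\E_i^*\partial^\nu w_{igt}(\bg^0)=0$ for $|\nu|\leq1$.
\item If $g_i=g$, then $c\leq\E_i^*w_{igt}(\bg^0)\leq C$.
\end{enumerate}
The true indicators are orthogonal at scale one. For any orthogonal family, define
\begin{equation}\label{eq:H}
H_{gt}\equiv\E^*[w_{igt}(\bg^0)\nabla\psi_{it}(\gamma^0_{gt})]=\E\big[\ind{g_i=g}\,\E_i^*w_{igt}(\bg^0)\,\E_i\nabla\psi_{it}(\gamma^0_{gt})\big].
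\end{equation}
These matrices are uniformly bounded. Let $\gamma$ approach $\gamma^0_{gt}$ along a direction $u$ in Assumption~\ref{as:id}, with $k=1$, and use (O3). This gives $u'H_{gt}u\geq c|u|^2$. The block $H_{gt}^{\alpha\alpha}$ inherits this inequality. So does $J(H_{gt})$, as is seen by taking $u^\alpha=-(H_{gt}^{\alpha\alpha})^{-1}H_{gt}^{\alpha\beta}u^\beta$. All the inverses used below are therefore bounded.

Fix $\varepsilon\in(0,1/2)$, with $\varepsilon<\kappa/4$ in the long case, and let $r_N\equiv N^{-1/2+\varepsilon}$.

\begin{lem}\label{lem:exp}
Let $w$ be orthogonal at scale $\Lambda$. W.p.a.1, for all $g$, $t$ and $\bg$, with $e\equiv\max_{h,s}|\gamma_{hs}-\gamma^0_{hs}|$,
\begin{gather}
|\widehat\Psi_{gt}(\bg^0)|\leq r_N,\qquad|\widehat H_{gt}(\bg)-H_{gt}|\leq r_N+C\Lambda e,\label{eq:exp1}\\
\big|\widehat\Psi_{gt}(\bg)-\widehat\Psi_{gt}(\bg^0)-\widehat H_{gt}(\bg)(\gamma_{gt}-\gamma^0_{gt})\big|\leq C(r_Ne+\Lambda e^2).\label{eq:exp2}
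\end{gather}
\end{lem}

\pf{Proof of Lemma~\ref{lem:exp}}
For $|\nu|\leq1$,
\[
\E_i^*[\partial^\nu w_{igt}(\bg^0)\psi_{it}(\gamma^0_{gt})]=\E_i^*[\partial^\nu w_{igt}(\bg^0)]\,\E_i[\psi_{it}(\gamma^0_{gt})]=0.
\]
The first factor vanishes if $g_i\neq g$, and the second vanishes if $g_i=g$. By~\eqref{eq:MZ}, (O1) and Minkowski's inequality, the variable
\[
\sum_{|\nu|\leq1}\big|\PN\,\partial^\nu w_{igt}(\bg^0)\psi_{it}(\gamma^0_{gt})\big|+|\widehat H_{gt}(\bg^0)-H_{gt}|
\]
has $L^p$ norm at most $C_p\Lambda N^{-1/2}$. There are at most $GN$ pairs $(g,t)$. Markov's inequality with large $p$ shows that w.p.a.1 the variable is at most $r_N$ for all of them. In the same way, w.p.a.1,
\begin{equation}\label{eq:env}
\max_{g,t}\PN V_{igt}^2\leq C\Lambda^2,\qquad V_{igt}\equiv M_{it}\sum_{|\nu|\leq2}\sup_{\bg}|\partial^\nu w_{igt}(\bg)|.
\end{equation}
The mean value theorem now gives~\eqref{eq:exp1}.

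Expand $\widehat\Psi_{gt}$ to second order around $\bg^0$. The first-order term from the score is $\widehat H_{gt}(\bg^0)(\gamma_{gt}-\gamma^0_{gt})$. The first-order terms from the weight total at most $r_Ne$. The remainder is at most $C\Lambda e^2$ by~\eqref{eq:env}. Replacing $\widehat H_{gt}(\bg^0)$ by $\widehat H_{gt}(\bg)$ costs a further $C\Lambda e^2$.
\eop

\begin{lem}\label{lem:weights}
The basic weights are orthogonal at scale one. In the long case, the refined weights are orthogonal at scale $\Lambda=\exp(\sqrt{\log T})$. Moreover, uniformly in $\xi_i$, $g$ and $t$,
\begin{equation}\label{eq:close}
\E_i^*\big(w^{\rm r}_{igt}(\bg^0)-\ind{g_i=g}\big)^2\to0,
\end{equation}
and for any uniformly bounded nonrandom matrices $L_t$,
\begin{equation}\label{eq:sum}
\Big\Vert\sum_tL_t\big(w^{\rm r}_{igt}(\bg^0)-\ind{g_i=g}\big)\psi_{it}(\gamma^0_{gt})\Big\Vert_2=o(\sqrt T).
\end{equation}
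\end{lem}

\pf{Proof of Lemma~\ref{lem:weights}}
If $G=1$, all weights equal one. Let $G\geq2$.

\smallskip
1. \emph{Condition (O2).} Let $g_i=h\neq g$. Under the starred law and given $\xi_i$, each term of~\eqref{eq:basic} is a product of independent factors, and so is $I_{igt}A_{igt}$. At $\bg^0$, two of these factors have mean zero: the two $Z^{gh}$ in~\eqref{eq:basic}, or the two brackets indexed by $h$ in~\eqref{eq:A}. By the product rule, every term of a first derivative leaves at least one of the two intact.

\smallskip
2. \emph{Basic weights.} Each term of~\eqref{eq:basic} has a bounded number of factors and involves a bounded number of coordinates of $\bg$. This gives (O1) with $\Lambda=1$. If $g_i=g$, every term has nonnegative starred conditional mean by Assumption~\ref{as:id}(a). The mean is at least $c$ if $s_h$ and $s_h'$ separate $g$ and $h$ for every $h$. By~\eqref{eq:sep}, the fraction of such lists is bounded away from zero. This gives (O3).

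\smallskip
3. \emph{Condition (O1) for the refined weights.} The function $A_{igt}$ has $O(n^2)$ nonzero derivatives of order at most two, each bounded by $\prod_{s\in S}(CM_{is})$. The function $D^{gh}_{it}$ has $O(T)$ nonzero first and second derivatives, each bounded by $CM_{is}/T$ for some $s$. By the chain rule, the sum in (O1) for $I_{igt}$ is at most $C_p\log^2T$. For the product, \eqref{eq:holder} gives the bound $C_p(Cnp)^{Cn}\log^2T$. This is at most $C_p\Lambda$ because $n^3\leq\log T$.

\smallskip
4. \emph{The classifier.} From here on, evaluate everything at $\bg^0$. If $g_i=g$, then $\E_iD^{gh}_{it}=0$ for all $h\neq g$. If $g_i=h\neq g$, then
\[
\E_iD^{gh}_{it}\geq\frac cT\sum_{s\in U_t}|\gamma^0_{gs}-\gamma^0_{hs}|^2\geq c,
\]
since $U_t$ omits at most $2q(n+1)=o(T)$ periods. By~\eqref{eq:rosenthal} with a large exponent,
\begin{equation}\label{eq:D}
\Pr\Big(|D^{gh}_{it}-\E_iD^{gh}_{it}|>\frac1{2\log T}\,\Big|\,\xi_i\Big)\leq C_pT^{-p}.
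\end{equation}
This also holds under the starred law, which preserves the law of the data on $U_t$. Hence $I_{igt}=\ind{g_i=g}$ outside an event of conditional probability $C_pT^{-p}$. By~\eqref{eq:holder} and H\"older's inequality, every conditional moment of
\begin{equation}\label{eq:first}
\big|(I_{igt}-\ind{g_i=g})A_{igt}\big|
\end{equation}
decays faster than any power of $T$, under both laws.

\smallskip
5. \emph{The factor $A_{igt}$.} Let $g_i=g$. The means $\E_iZ^{gh}_{is}$ are nonnegative, and at least $c_0m-2$ of those in $B_{hj}\cap S_t$ are bounded away from zero. Using $1+z\leq e^z$,
\[
\E_i^*\prod_{s\in B_{hj}\cap S_t}\big(1-m^{-1/2}Z^{gh}_{is}\big)^2\leq\exp\Big(-\frac2{\sqrt m}\sum_s\E_iZ^{gh}_{is}+C\Big)\leq Ce^{-c\sqrt m}.
\]
The brackets in~\eqref{eq:A} are independent under the starred law, so $\E_i^*(A_{igt}-1)^2\leq Ce^{-c\sqrt m}\to0$. Combined with part 4, this proves~\eqref{eq:close}, and hence (O3).

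\smallskip
6. \emph{Proof of~\eqref{eq:sum}.} Write
\[
w^{\rm r}_{igt}-\ind{g_i=g}=(I_{igt}-\ind{g_i=g})A_{igt}+\ind{g_i=g}(A_{igt}-1).
\]
The first term contributes $o(1)$ to~\eqref{eq:sum}, by the bound on~\eqref{eq:first}. For the second, partition the periods according to the value of $S_t$. There are at most $2n$ cells, because $S_t$ omits no anchor, one anchor, or two consecutive anchors. Every cell with $S_t\neq S$ has at most $2q$ elements.

On a cell $U$, the variable $A_{igt}$ does not depend on $t$, and it involves only anchors at distance at least $q$ from $U$. Apply Lemma~\ref{lem:dec} to $U$ and these anchors, and use part 5 and~\eqref{eq:rosenthal}. This gives
\[
\E\Big[\ind{g_i=g}(A_{igt}-1)^2\Big|\sum_{s\in U}L_s\psi_{is}(\gamma^0_{gs})\Big|^2\Big]\leq C\big(e^{-c\sqrt m}+\Lambda^2N^{-5/2}\big)|U|.
\]
Summing the square roots over cells yields $o(\sqrt T+n\sqrt q)=o(\sqrt T)$.
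\eop

\subsection{Proofs of Theorem~\ref{thm:oracle}, Corollary~\ref{cor:AN} and Proposition~\ref{prop:fixed}}\label{app:main}

Work on the events of Lemmas~\ref{lem:search} and \ref{lem:exp}. The estimated labels determine which blocks go with which true group. There are only $G!$ possibilities and the arguments apply to each, so the labels may be taken to be correct.

\smallskip
1. \emph{Initialization.} Let $\Psi^*_{gt}(u)\equiv\E^*[w^{\rm b}_{igt}(\bg^0)\psi_{it}(u)]$. By (O2), (O3) and Assumption~\ref{as:id},
\[
(u-\gamma^0_{gt})'\Psi^*_{gt}(u)\geq c|u-\gamma^0_{gt}|^2,\qquad|\Psi^*_{gt}(u)|\leq C|u-\gamma^0_{gt}|.
\]
The basic weights depend on $\bg$ only through the anchors. By Lemma~\ref{lem:search}, \eqref{eq:env}, \eqref{eq:MZ} and a union bound, w.p.a.1
\[
\big|\PN\,w^{\rm b}_{igt}(\check\bg)\psi_{it}(u)-\Psi^*_{gt}(u)\big|\leq C\sqrt\eta\qquad\text{for all }g,\ t\text{ and }u\in\Gamma_N.
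\]
So Step 1(b) has maximal error $e_0\leq C\sqrt\eta=o(1)$.

\smallskip
2. \emph{Newton iterations.} Let $e_j$ be the maximal error after $j$ updates. While $e_j$ is below a small constant, \eqref{eq:exp1} bounds the inverse of $\widehat H_{gt}$, and~\eqref{eq:exp2} with $\Lambda=1$ gives
\[
e_{j+1}\leq C(r_N+e_j^2)\leq Cr_N+e_j/4.
\]
By induction, the iterates stay in $\Gamma$ and $\max_{g,t}|\widetilde\gamma_{gt}-\gamma^0_{gt}|\leq Cr_N$.

\smallskip
3. \emph{Pooling.} This part applies to any family that is orthogonal at scale $\Lambda$, and to any $\widetilde\bg$ with maximal error $O(r_N)$. By Lemma~\ref{lem:exp}, uniformly in $g$ and $t$, $\widehat H_{gt}\equiv\widehat H_{gt}(\widetilde\bg)=H_{gt}+O(\Lambda r_N)$ and
\[
\ell_{gt}(\gamma)=\widehat\Psi_{gt}(\bg^0)+\widehat H_{gt}(\gamma-\gamma^0_{gt})+O(\Lambda r_N^2).
\]
Equations~\eqref{eq:pool} are equivalent to $\sum_{g,t}L(\widehat H_{gt})\ell_{gt}=0$ together with $\ell^\alpha_{gt}=0$ for all $g,t$. Since $L(H)H=[J(H),0]$, they have a unique solution, and
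\begin{align}
\widehat\beta-\beta^0&=-\Big(\sum_{g,t}J(H_{gt})\Big)^{-1}\sum_{g,t}L(H_{gt})\widehat\Psi_{gt}(\bg^0)+O(\Lambda r_N^2),\label{eq:lin1}\\
\widehat\alpha_{gt}-\alpha^0_{gt}&=-(H^{\alpha\alpha}_{gt})^{-1}\big\{\widehat\Psi^\alpha_{gt}(\bg^0)+H^{\alpha\beta}_{gt}(\widehat\beta-\beta^0)\big\}+O(\Lambda r_N^2).\label{eq:lin2}
\end{align}
The choice of $\varepsilon$ ensures that $\sqrt{NT}\Lambda r_N^2=\Lambda N^{2\varepsilon}\sqrt{T/N}\to0$ in the long case. In the short case, take $\varepsilon<1/4$ for the same conclusion.

\smallskip
4. \emph{The short case.} Here the true and starred laws coincide. The $\widehat\Psi_{gt}(\bg^0)$ are thus finitely many averages of i.i.d., centered, square-integrable vectors. The central limit theorem and~\eqref{eq:lin1}--\eqref{eq:lin2} give asymptotic normality, with the sandwich variance of the system that has known weights $w^{\rm b}_{igt}(\bg^0)$. Its sample analogue is consistent by~\eqref{eq:exp1}, \eqref{eq:env} and the law of large numbers. This proves Proposition~\ref{prop:fixed}.

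\smallskip
5. \emph{The long case.} Let $\phi_i$ be~\eqref{eq:phi} with $H_{gt}$ and $w^{\rm r}_{igt}(\bg^0)$ in place of $H^\circ_{gt}$ and $\ind{g_i=g}$. By~\eqref{eq:lin1},
\[
\sqrt{NT}(\widehat\beta-\beta^0)=\sqrt N\,\PN\phi_i+o_p(1).
\]
By~\eqref{eq:H} and~\eqref{eq:close}, $\max_{g,t}|H_{gt}-H^\circ_{gt}|\to0$. Replace the weights by indicators using~\eqref{eq:sum}, and then $H_{gt}$ by $H_{gt}^\circ$ using~\eqref{eq:rosenthal}. This shows that $\norm{\phi_i-\phi_i^\circ}_2\to0$. Also $\E\phi_i^\circ=0$, and $|\E\phi_i|\leq C\sqrt T\Lambda N^{-5/2}$ by Lemma~\ref{lem:dec}. Hence $\sqrt N\,\PN(\phi_i-\phi_i^\circ)=o_p(1)$, which is the first expansion in (b).

By~\eqref{eq:rosenthal}, $\phi_i^\circ$ has bounded fourth moments. So $\widehat\beta-\beta^0=O_p((NT)^{-1/2})$ is negligible in~\eqref{eq:lin2}. The vector $(w^{\rm r}_{igt}(\bg^0)-\ind{g_i=g})\psi_{it}(\gamma^0_{gt})$ has mean $O(\Lambda N^{-5/2})$ and second moment $o(1)$, by Lemma~\ref{lem:dec} and~\eqref{eq:close}. The second expansion follows.

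\smallskip
6. \emph{The oracle.} Take the true indicators as weights. By~\eqref{eq:MZ} on a net of mesh $1/N$ and by~\eqref{eq:env}, w.p.a.1 every $\widehat\Psi_{gt}$ is within $r_N$ of its mean, uniformly on $\Gamma$. Let $\bg$ be an oracle estimator, with slope $\beta$, and let $u_{gt}\equiv\gamma_{gt}-\gamma^0_{gt}$. By Assumption~\ref{as:id}(b) and the estimating equations,
\[
c|u_{gt}|^2-r_N|u_{gt}|\leq u_{gt}'\widehat\Psi_{gt}(\bg)=(\beta-\beta^0)'\widehat\Psi^\beta_{gt}(\bg).
\]
The right-hand sides sum to zero. So the average of the $|u_{gt}|^2$ is at most $Cr_N^2$, and $|\beta-\beta^0|\leq Cr_N$. Each right-hand side is then at most $Cr_N(|u_{gt}|+r_N)$, which gives $\max_{g,t}|u_{gt}|\leq Cr_N$. The oracle solves its own linearized equations. Part 3 therefore applies with $\widetilde\bg=\bg$ and $H_{gt}=H^\circ_{gt}$, and this completes (b).

\smallskip
7. \emph{Cost and classification.} Step 1(a) evaluates $N^{o(1)}$ sample means, as shown in the proof of Lemma~\ref{lem:search}. Each basic weight has at most $n^{2G}$ terms, and $|\Gamma_N|=N^{o(1)}$. Steps 1(b) and 2 thus cost $N^{1+o(1)}T$. In Step 3, all the $D^{gh}_{it}$ are obtained from cumulative sums over time, and~\eqref{eq:pool} is solved by the block elimination of part 3. This proves (a).

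For (c), replacing $\bg^0$ by $\widetilde\bg$ changes each $D^{gh}_{i1}$ by at most $Cr_N\max_{i,s}M_{is}=o_p(1/\log T)$. The claim follows from~\eqref{eq:D}, with $p\geq\nu$, and a union bound over units.

\smallskip
8. \emph{Corollary~\ref{cor:AN}.} By~\eqref{eq:exp1} and~\eqref{eq:env},
\[
(\PN|\widehat\phi_i-\phi_i|^2)^{1/2}\leq C\sqrt T\Lambda^2r_N\to0.
\]
By part 5, $\PN|\phi_i-\phi_i^\circ|^2=o_p(1)$, and $\phi_i^\circ$ has bounded fourth moments. Thus $\PN\widehat\phi_i\widehat\phi_i'-{\rm Var}(\phi_i^\circ)=o_p(1)$, and Lyapunov's central limit theorem concludes the proof.
\eop

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\xi_i=g_i$ be uniform on $\{1,2\}$, and let $\Gamma=[-1,1]^2$. Let $P_g$ be the law under which $x_{i1},y_{i1},\ldots,x_{iT},y_{iT}$ are i.i.d.\ Bernoulli with mean $g/3$. For $\omega\in[0,1/4]$, give group $g$ the law $(1-\omega)P_g+\omega P_{3-g}$. The law of the data is $(P_1+P_2)/2$ for every $\omega$.

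Both variables have mean $(1+\omega)/3$ in group 1 and $(2-\omega)/3$ in group 2. In either group,
\[
{\rm Cov}(x_{it},y_{it})=\frac{\omega(1-\omega)}9,\qquad{\rm Var}(x_{it})=\frac{(1+\omega)(2-\omega)}9\geq\frac29.
\]
Because $x_{it}$ is binary, the linear version of~\eqref{eq:index} holds, with the common slope
\[
\beta(\omega)=\frac{\omega(1-\omega)}{(1+\omega)(2-\omega)}\in[\omega/3,\,\omega/2].
\]
The effects are the group means multiplied by $1-\beta(\omega)$, so they differ by at least $1/7$ in every period. Assumptions~\ref{as:reg}(a), \ref{as:reg}(b), \ref{as:id} and \ref{as:long}(a) thus hold with absolute constants.

Within a group, take the joint law of a past and a future segment and subtract the product of their laws. The result is $\omega(1-\omega)(P_1-P_2)_{\rm past}\otimes(P_1-P_2)_{\rm future}$. All mixing coefficients are therefore at most $2\omega$, and those at lags $k\geq T$ are zero. Assumption~\ref{as:reg}(c) holds for both $\omega=0$ and $\omega=\tau(T)/4$. The two slopes differ by at least $\tau(T)/12$.
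\eop

\subsection{Proof of Theorem~\ref{thm:test}}

1. \emph{Level.} Let $\mathcal E_N\equiv\sup_{f\in\mathcal F}\sqrt N|\PN f-\E f|$. The class $\mathcal F$ is a finite union of classes indexed by bounded Euclidean sets. Its envelope and its Lipschitz constant in the index are at most $C\prod_t(1+|y_{it}|)$. This variable has bounded second moment by conditional independence. Such a class is Donsker, and the bracketing maximal inequality gives $\E\mathcal E_N\leq C_0$ for all $N$ and all the laws considered \citep[Example 19.7, Theorem 19.5 and Corollary 19.35]{vdV}. Symmetrization and Markov's inequality then give $\E\widehat c_\delta\leq C/\delta$.

Under the null, take $b=\beta^0$ and let $\bm\alpha$ list the true paths, with repetitions if there are fewer than $G$. For each unit, one of the conditionally independent factors of~\eqref{eq:f} has mean zero. So $\E f=0$ on $\mathcal F(b,\bm\alpha)$, and $\mathcal T_N\leq\mathcal E_N$. Markov's inequality gives the first claim in (a).

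For a Donsker class, the multiplier process converges, conditionally in probability, to the same Gaussian process as the empirical process \citep[Theorem 2.9.6]{vdVW}. If this process is not identically zero, its supremum norm has a continuous distribution function, and $P(\mathcal E_N>\widehat c_\delta)\to\delta$. If it is identically zero, then $\mathcal E_N=0$ almost surely. This proves (a).

\smallskip
2. \emph{Power.} Let $P\in\mathcal P_1(\rho)$. Fix $(b,\bm\alpha)$ and distinct periods $t_1,\ldots,t_G$. I claim that
\begin{equation}\label{eq:square}
\E\prod_{g=1}^Gv_{igt_g}^2\leq C\sup_{f\in\mathcal F(b,\bm\alpha)}|\E f|.
\end{equation}
Write $v_{igt}=\lambda_i'f_t+z_{igt}$, where $z_{igt}\equiv x_{it}'(\beta^0-b)+\mu_t-\alpha_{gt}$ is affine in $X_i$.

Suppose first that $r=1$. Choose any further distinct periods $s_1,\ldots,s_G$, and choose $\pi_g$ so that
\[
(1,X_i')\pi_g=x_{is_g}'\beta^0+\mu_{s_g}-(f_{s_g}/f_{t_g})z_{igt_g}.
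\]
This $\pi_g$ is bounded. The true index in period $s_g$ exceeds $(1,X_i')\pi_g$ by $(f_{s_g}/f_{t_g})v_{igt_g}$. All indices lie in a fixed compact set, on which $F'\geq c$. By the mean value theorem, the conditional mean of the $g$th pair of factors in~\eqref{eq:f} has the nonrandom sign of $f_{s_g}/f_{t_g}$, and its absolute value is at least $cv_{igt_g}^2$. This gives~\eqref{eq:square}.

Suppose next that $F$ is the identity. For any set $B$ of $r$ periods, general position gives $f_{t_g}=\sum_{s\in B}\theta_sf_s$ with $c\leq|\theta|\leq C$. Define bounded vectors $\pi_{gs}$ by
\[
(1,X_i')\pi_{gs}=x_{is}'\beta^0+\mu_s-\theta_sz_{igt_g}/|\theta|^2.
\]
Then
\begin{equation}\label{eq:span}
v_{igt_g}=\sum_{s\in B}\theta_s\,\E_i\big[y_{is}-(1,X_i')\pi_{gs}\big].
\end{equation}
Expand $\prod_gv_{igt_g}$ one factor at a time by~\eqref{eq:span}. In each term, choose $B$ to avoid $t_1,\ldots,t_G$ and the periods already used in that term. At most $2G-1$ periods are excluded, so this is possible when $T\geq2G+r-1$. The result is a sum of at most $r^G$ terms with bounded coefficients. Each term is a product of $G$ conditional means, in distinct periods outside $\{t_1,\ldots,t_G\}$. Multiply by
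\[
\prod_gv_{igt_g}=\prod_g\E_i\big[y_{it_g}-x_{it_g}'b-\alpha_{gt_g}\big]
\]
and take expectations. By conditional independence, each term becomes $\E f$ for some $f\in\mathcal F(b,\bm\alpha)$. This proves~\eqref{eq:square}.

For each unit and each $g$, at least $G$ periods satisfy $|v_{igt}|\geq\Delta_{ig}$. Distinct periods $t_g$ with this property can be chosen one at a time. Therefore
\[
\min_g\Delta_{ig}^{2G}\leq\sum_{t_1,\ldots,t_G\text{ distinct}}\ \prod_gv_{igt_g}^2.
\]
By Jensen's inequality and~\eqref{eq:square}, $\sup_{f\in\mathcal F(b,\bm\alpha)}|\E f|\geq c\rho^{2G}$ for every $(b,\bm\alpha)$. Hence $\mathcal T_N\geq c\sqrt N\rho^{2G}-\mathcal E_N$. The sum of $\mathcal E_N$ and either critical value has mean at most $C/\delta$, so Markov's inequality gives (b).

\smallskip
3. \emph{Lower bounds.} Let $T\geq2G+r-2$. Take $\beta^0=0$, $\mu_t=0$ and $f_t=(1,t,\ldots,t^{r-1})'$. These factors are in general position when $\bar M$ is large. Let $X_i$ have any admissible law, independently of everything else. The polynomial $\varphi(t)\equiv\prod_{j=1}^{r-1}(t-j)$ is a linear function of $f_t$, and it is nonzero in exactly $T-r+1\geq G$ periods.

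Let $u_i$ be uniform on $[-1,1]$. For small $\sigma>0$, choose $\lambda_i$ so that
\[
F(a_{it})=F(0)+\sigma u_i\varphi(t).
\]
If $F$ is the identity, $\lambda_i$ is $\sigma u_i$ times the coefficient vector of $\varphi$. If $r=1$, then $\lambda_i=F^{-1}(F(0)+\sigma u_i)$. Let $y_{it}$ take two fixed values, one on each side of $F(0)$, with the probabilities that give this mean. In a binary choice model, the values are zero and one.

When $\varphi(t)\neq0$, the variable $a_{it}$ has a density bounded by $C/\sigma$ given $X_i$. For any $(b,\bm\alpha)$, a union bound shows that with probability at least one half, $|v_{igt}|\geq c\sigma$ for all $g$ and all such $t$. So this law belongs to $\mathcal P_1(\rho)$ when $\sigma$ is a suitable constant multiple of $\rho$ and $\rho\leq\rho_0$.

Now replace the uniform law of $u_i$ by the normalized $G$-point Gauss--Legendre rule. It is supported in $[-1,1]$ and has the same moments up to order $2G-1$. The resulting law belongs to $\mathcal P_0$. Given $u_i$, the probability of each of the $2^T$ outcome sequences is a fixed polynomial in $\sigma u_i$, of degree at most $T-r+1$. It is bounded away from zero for small $\sigma$.

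If $T=2G+r-2$, the degree is at most $2G-1$, and the two laws of the data coincide. This proves (d). Otherwise the probabilities differ by $O(\sigma^{2G})$, so the squared Hellinger distance for one unit is $O(\sigma^{4G})$. The total variation distance for $N$ units is then at most $C\sqrt N\rho^{2G}$, which proves (c).
\eop

\end{document}
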